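\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[noend]{algorithmic}
\usepackage[section,boxed]{algorithm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Hubheal: Localized Self-healing of the Whole Spectrum\\ with Degree Increase Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An adversary repeatedly inserts and deletes nodes of an arbitrary network, and the survivors rewire it after each step. The healed graph is compared with the graph in which the insertions happened and the deletions did not. We give a deterministic localized algorithm, \emph{Hubheal}, that keeps the graph simple, raises each degree by at most $2$, and has stretch $O(\log n)$. Up to an absolute constant factor, it also preserves the conductance, every eigenvalue of the normalized Laplacian, and the edge expansion (capped at $1$). The additive $2$ is optimal, and the other bounds are optimal up to constants. A step at a node of degree $d$ takes $O(\log n)$ rounds and $O(d\log n)$ messages in the worst case, against an adaptive adversary.

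This improves on \emph{Xheal} [PODC 2011], which multiplies degrees by a constant, bounds only the spectral gap, loses a square and a polynomial in the maximum degree in doing so, and has randomized, amortized costs. Hubheal may rewire after an insertion, and we prove that this is necessary in simple graphs. If parallel edges are allowed, insertions need no repair and a deletion needs only $O(d)$ edge changes, which is optimal.
\end{abstract}

\section{Introduction}

Large overlay networks lose nodes all the time, and no central authority is available to repair them. They can, however, change their own links. A \emph{self-healing} algorithm uses this freedom to answer each failure with a small repair, decided near the failure, so that the network continues to perform as if nothing had been lost.

The measures of performance compete with each other. When the center of a star fails, joining the leaves in a cycle keeps degrees low but makes distances long. A balanced tree restores the distances but leaves a bottleneck at its root. An expander avoids both defects, and this is the idea of Xheal, due to Pandurangan and Trehan~\cite{xheal}. The difficulty lies in later attacks, which hit the repairs themselves and force them to merge. This paper determines how much can be preserved through an arbitrary sequence of such attacks.

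\medskip\noindent{\bf Our Model:}
We use the insert, delete and repair model of~\cite{fg,xheal}, described in Section~\ref{sec:model}. The initial graph is arbitrary and there is no global set-up phase. At time $t$, the healed graph is $G_t$, and $G'_t$ consists of all original and inserted nodes and edges, deleted or not. We write $n$ and $N$ for their numbers of nodes, and $\Delta$ for the maximum degree of $G'_t$. Our adversary sees the entire state of the algorithm.

\medskip\noindent{\bf Our Results:}
The main theorem of Xheal (Theorem~2 in the arXiv version of~\cite{xheal}, to which we refer throughout) states degree increase by a constant factor $\kappa$, stretch $O(\log n)$, edge expansion $h(G_t)\ge\min(\alpha,h(G'_t))$ for a constant $\alpha\ge1$, and spectral gap
\begin{equation}\label{eq:old}
\lambda(G_t)=\Omega\!\left(\frac{\min\{\lambda(G'_t)^2\,d_{\min}(G'_t),\,1\}}{\kappa^2\Delta^2}\right).
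\end{equation}
Our main result, Theorem~\ref{th:main}, gives the following on simple graphs, for an absolute constant $c>0$.
1) \emph{Degree:} every degree grows by at most $2$.
2) \emph{Stretch:} distances grow by a factor $O(\log n)$.
3) \emph{Expansion:} $h(G_t)\ge c\min(1,h(G'_t))$, and the conductance satisfies $\phi(G_t)\ge c\,\phi(G'_t)$.
4) \emph{Spectrum:} $\lambda_i(G_t)\ge c\,\lambda_i(G'_t)$ for every $i\le n$.
The algorithm is deterministic and its costs are worst-case (Theorem~\ref{th:dist}). Like Xheal, it uses messages of unbounded size.

To achieve this, Hubheal sometimes rewires after an insertion, and it sometimes drops an edge that the adversary supplied. Theorem~\ref{th:lower} shows that both are necessary. In particular, an algorithm that keeps the graph simple and ignores insertions must sometimes lose a factor $\Omega(\Delta)$ in expansion. Xheal is such an algorithm, so its expansion bound cannot hold for all inputs as stated. In that restricted setting we obtain the tight bound $\lambda(G_t)\ge c\lambda(G'_t)/\Delta$, which still improves on~\eqref{eq:old}. With parallel edges neither device is needed (Theorem~\ref{th:par}), and at the price of a constant factor in the degrees we even get $h(G_t)\ge h(G'_t)$ (Corollary~\ref{cor:var}).

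The main idea is to merge expanders lazily. Merging two of them properly is expensive, but a few edges between them are enough to replace the node that joined them. The resulting patchwork is simplified in the background. One potential function keeps it so small that each survivor needs at most two extra edges to simulate it.

\medskip\noindent{\bf Related Work:}
Saia and Trehan~\cite{dash} maintain connectivity with additive degree increase $O(\log n)$. The Forgiving Tree~\cite{ft} has additive increase $3$ and multiplies the diameter by $O(\log\Delta)$. It needs a global set-up phase, does not handle insertions, and does not bound the stretch. The Forgiving Graph~\cite{fg} handles insertions and has stretch $O(\log N)$, with degrees multiplied by a constant and with short messages. None of these preserves expansion. Das Sarma and Trehan~\cite{xhealplus} modify Xheal to keep all surviving edges. We know of no earlier localized algorithm that combines constant additive degree increase with logarithmic stretch.

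DEX~\cite{dex} and the deterministic algorithm of Dinitz, Schapira and Valadarsky~\cite{dsv} keep the whole network a bounded-degree expander, with $O(\log n)$ rounds and messages per step. They choose the topology themselves and maintain a single expander. Laying such an expander over an arbitrary graph would require global set-up, and it would not preserve the conductance of a dense graph. Dynamic spectral vertex sparsifiers~\cite{dggp} approximate a Schur complement from both sides in a centralized setting. Theorem~\ref{th:par} gives a one-sided bound, under a degree constraint.

We borrow several ideas. Simulated nodes and heirs come from~\cite{ft,fg}, and expander clouds with leaders come from~\cite{xheal}. Building a replacement structure a little at a time is global rebuilding~\cite{overmars}, applied to expanders in~\cite{dex}. Replacing a vertex by an expander is classical~\cite{py}, and expanders that grow one vertex at a time are studied in~\cite{dsv}. The doubling argument in Lemma~\ref{le:relay} is like the one used for graph orientations in~\cite{bf}.

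\subsection{Preliminaries}

Degrees and cuts count parallel edges with multiplicity. The letter $C$ denotes an absolute constant that may change from line to line. For a function $f$ on the vertices of $G$ and $p\in\{1,2\}$, let $\En^p_G(f)=\sum_{xy\in E(G)}|f(x)-f(y)|^p$.

\medskip\noindent{\bf Edge expansion and Cheeger constant:}
Let $\partial S$ be the set of edges leaving $S$, and let $\mathrm{vol}(S)$ be the sum of the degrees in $S$. The edge expansion $h(G)$ is the minimum of $|\partial S|/\min(|S|,|\bar S|)$. The Cheeger constant, or conductance, $\phi(G)\le1$ is the minimum of $|\partial S|/\min(\mathrm{vol}(S),\mathrm{vol}(\bar S))$. Considering level sets gives the standard equivalent forms, with $f$ ranging over nonconstant functions:
\begin{equation}\label{eq:var}
h(G)=\min_f\frac{\En^1_G(f)}{\min_{a\in\R}\sum_x|f(x)-a|},\qquad
\phi(G)=\min_f\frac{\En^1_G(f)}{\min_{a\in\R}\sum_x\deg(x)|f(x)-a|}.
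\end{equation}

\noindent{\bf Spectrum:}
The normalized Laplacian has eigenvalues $0=\lambda_1\le\lambda_2\le\dots\le2$, where
\begin{equation}\label{eq:cf}
\lambda_i(G)=\min_{\dim W=i}\ \max_{0\ne f\in W}\ \frac{\En^2_G(f)}{\sum_x\deg(x)f(x)^2}.
\end{equation}
The spectral gap is $\lambda(G)=\lambda_2(G)$.

\begin{theorem}[Cheeger inequality~\cite{chung}]\label{th:cheeger}
For a connected graph, $\phi(G)^2/2\le\lambda(G)\le2\phi(G)$.
\end{theorem}

\noindent{\bf Growing expanders:}
There is a constant $\eta>0$ such that, for every $j\ge1$, some graph on $2^j$ vertices has maximum degree at most $3$ and edge expansion at least $\eta$~\cite{bollobas}. Fix such a graph on each level $L_j=\{2^j,\dots,2^{j+1}-1\}$ with $j\ge1$, let $L_0=\{1\}$, and add the tree edges $\{i,\lfloor i/2\rfloor\}$ for $i\ge2$. Let $X_m$ be the subgraph induced on $\{1,\dots,m\}$. It has maximum degree at most $6$ and diameter at most $2\log_2m$, and $X_{m+1}$ arises from it by adding one vertex.

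\begin{lemma}\label{le:X}
If $f$ is a function on $X_m$ with mean $\mu$, then $\sum_i|f(i)-\mu|^p\le C\,\En^p_{X_m}(f)$ for $p\in\{1,2\}$.
\end{lemma}

\begin{proof}
Assume $m\ge2$, and let $L_j$ be the last level contained in $X_m$. Given a cut, let $S$ be a side containing at most half of $L_j$. Put $s_i=|S\cap L_i|$, and let $e_i$ count the cut edges between $L_i$ and $L_{i+1}$. Then $\eta s_j\le|\partial S|$ and $s_{j+1}\le2s_j+e_j$. For $i<j$ we have $2s_i\le s_{i+1}+e_i$, and summing gives $\sum_{i<j}s_i\le s_j+\sum_{i<j}e_i$. Hence $|S|\le4s_j+\sum_ie_i\le(4/\eta+1)|\partial S|$, so $h(X_m)$ is bounded below.

The case $p=1$ follows from~\eqref{eq:var}, since $\sum|f-\mu|\le2\sum|f-a|$ for all $a$. The case $p=2$ follows from Theorem~\ref{th:cheeger}, since the degrees lie between $1$ and $6$.
\end{proof}

\section{Node Insert, Delete, and Network Repair Model}\label{sec:model}

\begin{figure}[h!]
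\centering
\fbox{\begin{minipage}{0.92\textwidth}
The processors form a connected simple graph $G_0$. Each knows its neighbors and may send them one message before the attack begins. For $t=1,2,\dots$:
\begin{enumerate}
\item The adversary deletes a node, or inserts a new node joined by single edges to a nonempty set of live nodes. Only the neighbors of that node are notified.
\item The live nodes exchange messages in synchronous rounds, and add and drop edges. The graph at the end of this phase is $G_t$.
\end{enumerate}
{\bf Success metrics:} the degrees, distances, expansion and spectrum of $G_t$ relative to $G'_t$, and the rounds, messages and edge changes used in a step.
\end{minipage}}
\caption{The model.}\label{fig:model}
\end{figure}

Figure~\ref{fig:model} summarizes the model. As in~\cite{xheal}, local computation is free, message size is unbounded, and during a repair a node may contact any node whose address it has learned. We assume that at least two nodes are always alive. Note that $G'_t$ is simple and connected. We write $A$ for the set of live nodes, and $G'$ for $G'_t$.

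Hubheal has two modes. In \emph{simple mode}, $G_t$ must be simple, and edges may be changed after an insertion. In \emph{parallel mode}, $G_t$ may have parallel edges, each of which counts toward the degree, and edges are changed only after deletions.

\section{The algorithm}\label{sec:alg}

We describe the algorithm centrally here and distribute it in Section~\ref{sec:dist}. Arbitrary choices are made by a fixed rule. Let $B=4000$; no constants have been optimized.

\medskip\noindent{\bf Clouds and budgets:}
An edge of $G'$ with a deleted endpoint is \emph{lost}. Every other edge of $G'$ is \emph{intact} or \emph{surrendered}. Intact edges belong to $G_t$. Surrendered edges have been dropped by the algorithm, and they never become intact again. For a live node $u$, let $\ell(u)$ and $r(u)$ count its lost and surrendered edges.

The lost and surrendered edges, with their endpoints, form the \emph{damage graph} $\Gamma$. Its components are called \emph{clouds}, and its live vertices are called \emph{members}. Since $\Gamma$ only grows, clouds merge but never split. Since $G'$ is connected, every cloud has a member. Each member has a \emph{budget}
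\[
k(u)=\max(r(u),1)\ \text{ in simple mode},\qquad k(u)=\ell(u)\ \text{ in parallel mode}.
\]

In parallel mode no edge is ever surrendered. In simple mode we maintain the following invariant:
\begin{equation}\label{eq:inv}
\text{every live node $u$ that has an intact edge satisfies } r(u)\ge\ell(u).
\end{equation}

\noindent{\bf Case 1:} {\em A node $v$ is inserted.} Each neighbor $u$ with $r(u)<\ell(u)$ surrenders its edge to $v$. Such a node had no intact edge, and it still has none.

\smallskip\noindent{\bf Case 2:} {\em A node $v$ is deleted.} Each live $G'$-neighbor $u$ of $v$, in turn, surrenders two intact edges, or all of them if it has fewer. The deletion lowers $r(u)-\ell(u)$ by at most $2$, so~\eqref{eq:inv} is preserved.

\smallskip
In either mode, all changes to $\Gamma$ in a step lie in the resulting cloud of $v$. All edges added by the algorithm, called \emph{repair edges}, will join members of a common cloud. Every member is within $G'$-distance $2$ of a deleted node, so the repairs stay next to the damage.

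\medskip\noindent{\bf Units:}
The members of a cloud are partitioned into \emph{groups} of at least $B$ and fewer than $2B$ nodes. A cloud with fewer than $B$ members has a single group. Each group is connected by a path of repair edges.

A member $u$ also owns $k(u)$ \emph{stubs}. Every repair edge outside the group paths uses one stub at each end, and no stub is used twice. Out of the stubs of $u$ we form
\[
\sigma(u)=\max(0,\lfloor k(u)/B\rfloor-1)
\]
disjoint \emph{shares} of $B$ stubs each. The remaining stubs of $u$, at least one and fewer than $2B$, belong to its group.

Groups and shares are called \emph{units}. We write $\rho$ for the number of units in a cloud and $s(z)$ for the number of stubs in unit $z$. Always $s(z)<4B^2$. If $\rho\ge2$, then $s(z)\ge B$ for all $z$: a group either has at least $B$ members, or it contains the owner of a share, who gives it at least $B$ stubs.

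\medskip\noindent{\bf Plans and cells:}
A \emph{plan} for a cloud is a partition of its vertices, live and deleted, into sets called \emph{hubs}. The \emph{skeleton} of the plan is a multigraph whose vertices are the hubs and the units. It has
\begin{itemize}
\item one edge between two distinct hubs for each edge of $\Gamma$ between them, and
\item one edge between a unit $z$ and a hub $K$ if some member in $K$ has a stub in $z$.
\end{itemize}
The \emph{cell graph} of the plan replaces each skeleton vertex of degree $m$ by a copy of $X_m$, with one vertex for each incident skeleton edge, and joins the two vertices that correspond to each skeleton edge. Its vertices are \emph{cells} and its edges are \emph{links}. A cell has at most $7$ links. Cell number $1$ in the copy for a unit is that unit's \emph{anchor}. The \emph{fresh} plan has a single hub, so its skeleton is a star and it has $2\rho$ cells.

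Each cloud keeps a \emph{current} plan and a \emph{next} plan, with disjoint cell graphs. It may also hold \emph{garbage}, which consists of cells of former current plans and the links between them. Cells of the next plan may be \emph{waiting}; all other cells are \emph{active}. Let $n_{\rm gar}$, $n_{\rm cur}$, $n_{\rm nxt}$ and $n_{\rm wait}$ count the garbage, current, next and waiting cells, where $n_{\rm nxt}$ includes the waiting ones. The \emph{potential} of the cloud is
\[
\Phi=n_{\rm gar}+2n_{\rm cur}+4n_{\rm nxt}+n_{\rm wait}.
\]

\medskip\noindent{\bf Placement and wiring:}
Every active cell is \emph{placed} on a unit of its cloud. An anchor is placed on its own unit. Other cells may go anywhere, with at most $20$ of them on each unit.

Every link between active cells is \emph{wired}. If its cells lie on the same unit, nothing is needed. Otherwise it takes one stub from each of the two units, and a repair edge joins the owners of these stubs. Loops are omitted.

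There is one exception, whose purpose is to limit parallel edges. In simple mode, a link between shares of distinct nodes $u,u'$ needs a \emph{relay}. This is a unit $z$ that supplies two further stubs, one for an edge to $u$ and one for an edge to $u'$. A unit $z$ may relay at most $\lfloor s(z)/4\rfloor$ links.

The \emph{load} of a pair of nodes is the number of repair edges between them that use share stubs at both ends. A unit $z$ is \emph{admissible} for the link if it is a group, or if it is a share of a node $a$ such that $\{a,u\}$ and $\{a,u'\}$ both have load at most $3$. A \emph{chain} for the link $e_0$ is a sequence $e_0,z_0,e_1,z_1,\dots,e_j,z_j$ in which each $z_i$ is admissible for $e_i$, each $e_i$ with $i\ge1$ is currently relayed by $z_{i-1}$, and $z_j$ has room to relay another link. To wire $e_0$, we take a shortest chain and make $z_i$ the relay of $e_i$ for all $i$.

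Let $M$ be the multigraph of repair edges. The healed graph $G_t$ consists of $M$ and the intact edges. In simple mode, parallel copies are merged into one edge.

\begin{algorithm}[h!]
\caption{\textsc{Hubheal}, after the insertion or deletion of $v$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Update $\Gamma$ and the budgets. If nothing changed, stop. Otherwise work in the cloud of $v$.
\STATE \textsc{UpdateUnits}; \textsc{UpdatePlans}
\WHILE{$\Phi>20\rho$}
\IF{there is garbage}
\STATE discard one garbage cell
\ELSIF{some cell is waiting}
\STATE make one waiting cell active
\ELSE
\STATE \emph{switch}: the current cells become garbage, the next plan becomes current, and the fresh plan, with all its cells waiting, becomes the next plan
\ENDIF
\ENDWHILE
\STATE Unwire each link that has disappeared, has a cell that lost its place, or lost its relay.
\STATE Place all unplaced active cells. Wire, one by one, all unwired links between active cells.
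\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} handles one step. The cloud of $v$ inherits the units and cells of the old clouds that it contains, and two subroutines bring these up to date.

\smallskip\noindent\textsc{UpdateUnits.}
Destroy each group that contains $v$, has fewer than $B$ members, or contains a node whose budget changed. Destroy one further group, if any remains. Divide the members now without a group into new groups of legal size. Destroy the shares of $v$ if it was deleted, and create or destroy just enough other shares to match $\sigma$. When a unit is destroyed, the garbage cells on it are discarded and the other cells on it lose their place.

\smallskip\noindent\textsc{UpdatePlans.}
The current plan is the union of the old current plans, with a singleton hub for each vertex new to $\Gamma$. The next plan is formed in the same way from the old next plans. The cell graphs are updated one skeleton edge at a time. To add an edge at a skeleton vertex, append a cell to its copy of $X_m$. To remove one, hand the skeleton edge of the last cell to the vacated cell, and discard the last cell. Each such operation affects $O(1)$ cells and links. New cells of the next plan are waiting. The skeleton edges at surviving units do not change.

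\section{Analysis of \emph{Hubheal}}\label{sec:analysis}

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that, in simple mode, for every sequence of insertions and deletions and every time $t$, the graph $G_t$ is simple and:
\begin{enumerate}
\item $\deg_{G_t}(u)\le\deg_{G'_t}(u)+2$ for every live node $u$;
\item $\dist_{G_t}(x,y)\le O(\log n)\,\dist_{G'_t}(x,y)$ for all live nodes $x,y$;
\item $h(G_t)\ge c\min(1,h(G'_t))$ and $\phi(G_t)\ge c\,\phi(G'_t)$;
\item $\lambda_i(G_t)\ge c\,\lambda_i(G'_t)$ for all $1\le i\le n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:par}
In parallel mode, $G_t$ contains every edge of $G'_t$ between live nodes. Parts 1, 3 and 4 of Theorem~\ref{th:main} hold, and the stretch is $O(\log N)$. Moreover, every $f:A\to\R$ has an extension $F$ to $V(G'_t)$ with $\En^p_{G_t}(f)\ge c\,\En^p_{G'_t}(F)$ for $p\in\{1,2\}$.
\end{theorem}

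For $p=2$, the last statement says that the combinatorial Laplacian of $G_t$ dominates $c$ times the Schur complement onto $A$ of that of $G'_t$. In particular, effective resistances between live nodes grow by at most a constant factor.

\begin{corollary}\label{cor:var}
Each of the following can be maintained while keeping every edge of $G'_t$ between live nodes.
\begin{enumerate}
\item[(a)] A simple graph with $\deg_{G_t}\le2\deg_{G'_t}+2$ that satisfies parts 2--4 of Theorem~\ref{th:main}.
\item[(b)] With no repair after insertions, a simple graph with degree increase at most $2$ and stretch $O(\log N)$ that satisfies parts 3 and 4 with $c/\Delta$ in place of $c$.
\item[(c)] With no repair after insertions, a multigraph with $\deg_{G_t}=O(\deg_{G'_t})$ that satisfies parts 2--4 and $h(G_t)\ge h(G'_t)$.
\end{enumerate}
\end{corollary}

\subsection{Feasibility of the Repair}

\begin{lemma}\label{le:loop}
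Each iteration of the loop in Algorithm~\ref{alg:main} lowers $\Phi$ by at least $1$. After the loop, all active cells can be placed. Each unit then carries at most $161$ link ends and has enough stubs for its links and relays.
\end{lemma}

\begin{proof}
Discarding or activating a cell lowers $\Phi$ by $1$. Just before a switch, $\Phi=2n_{\rm cur}+4n_{\rm nxt}$. In terms of these old counts, the potential after the switch is
\[
n_{\rm cur}+2n_{\rm nxt}+4\cdot2\rho+2\rho=\Phi/2+10\rho.
\]
This is an integer, and it is less than $\Phi$ because $\Phi>20\rho$.

After the loop there are at most $\Phi\le20\rho$ active cells, so there is room for all of them. Garbage is created only when the cloud has none, so a unit has at most one garbage anchor and at most three anchors in all. It therefore carries at most $23$ cells and $23\cdot7=161$ link ends. If $\rho=1$, no stubs are needed. Otherwise $s(z)\ge B$, and $z$ needs at most $161+s(z)/2\le s(z)$ stubs.
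\end{proof}

\begin{lemma}\label{le:relay}
In simple mode, an unwired link that needs a relay has a chain of length $O(\log n)$. All loads remain at most $5$, and hence any two nodes are joined by $O(1)$ edges of $M$.
\end{lemma}

\begin{proof}
Let $E$ be a nonempty set of links of the cloud that need relays, wired or not. Let $Z(E)$ be the set of units admissible for at least one of them. We claim that $Z(E)$ has relay capacity at least $2|E|$ in total.

For each link in $E$, choose among the owners of its two shares one with the larger budget. Let $H$ be the set of chosen nodes. By Lemma~\ref{le:loop},
\[
|E|\le161\sum_{u\in H}\sigma(u)\le\frac{161}{B}\sum_{u\in H}k(u).
\]
Fix $u\in H$ and a link $e\in E$ for which $u$ was chosen, and let $u'$ be the other owner. The loads of the pairs containing $u$ sum to at most $k(u)$. Those of the pairs containing $u'$ sum to at most $k(u')\le k(u)$. So at most $k(u)/2$ nodes have load $4$ or more with $u$ or with $u'$.

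Since $u$ owns a share, $k(u)=r(u)$. Since $G'$ is simple, the surrendered edges of $u$ lead to $k(u)$ distinct members of the cloud. For at least half of these members $x$, every unit containing a stub of $x$ is admissible for $e$. Charge each such ordered pair $(u,x)$ to a stub of $x$. Over all $u\in H$, the node $x$ is charged at most $r(x)\le k(x)$ times, so the stubs can be chosen distinct. Thus the units in $Z(E)$ have at least $\frac12\sum_{u\in H}k(u)\ge B|E|/322$ stubs. As $\rho\ge2$, each unit has capacity $\lfloor s(z)/4\rfloor\ge s(z)/5$. The total capacity is at least $B|E|/1610\ge2|E|$, as claimed.

Now let $E_0=\{e_0\}$. If no unit in $Z(E_i)$ has room, let $E_{i+1}$ consist of $E_i$ and all links relayed by $Z(E_i)$. The claim gives $|E_{i+1}|\ge2|E_i|$. There are $O(\rho)$ links between active cells, and $\rho\le\sum_uk(u)\le n^2$. So for some $i=O(\log n)$ a unit in $Z(E_i)$ has room, and tracing back gives a chain.

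Consider a shortest chain. Its units are distinct, and no two are shares of the same node. Otherwise the later one would be admissible for the earlier link, and we could shorten the chain. Its links are therefore distinct too, and the reassignment respects all capacities. The load of $\{x,y\}$ rises only if some $z_i$ is a share of $x$ or of $y$. There are at most two such indices, each adds at most $1$, and by admissibility this happens only if the load was at most $3$. So loads stay at most $5$.

Finally, apart from the edges counted by the load, $x$ and $y$ are joined by at most one path edge and by fewer than $4B$ edges that use a group stub of $x$ or $y$.
\end{proof}

\subsection{Expansion, Degree and Stretch}

We first show that the repair edges can stand in for the damage graph.

\begin{lemma}\label{le:cloud}
(a) There is a linear map taking $f:A\to\R$ to $g:V(\Gamma)\to\R$ such that, for $p\in\{1,2\}$,
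\[
\En^p_\Gamma(g)+\sum_{u\text{ member}}k(u)\,|f(u)-g(u)|^p\le C\,\En^p_M(f).
\]
(b) Members $x,y$ of a cloud with $\rho$ units satisfy $\dist_M(x,y)\le C\log(2\rho)\,\dist_\Gamma(x,y)$.
\end{lemma}

\begin{proof}
Clouds are vertex-disjoint, so we may treat one at a time. Let $Y$ and $Z$ be the skeleton and the cell graph of its current plan. All cells of $Z$ are placed and all its links are wired. For each unit $z$, fix a node $o(z)$ that has a stub in $z$. For a cell $\xi$ placed on $z$, put $\tilde f(\xi)=f(o(z))$.

A link between cells on $z$ and $z'$ yields a walk in $M$ from $o(z)$ to $o(z')$. The walk is empty if $z=z'$. Otherwise it consists of at most two stub edges and at most three segments of group paths, so it has length $O(1)$. A stub edge serves one link, and a group has $O(1)$ stubs, so these walks use each edge of $M$ only $O(1)$ times. Therefore
\begin{equation}\label{eq:cells}
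\En^p_Z(\tilde f)\le C\,\En^p_M(f).
\end{equation}
For a vertex $y$ of $Y$, let $\bar f(y)$ be the mean of $\tilde f$ over the cells of $y$. Lemma~\ref{le:X} gives
\begin{equation}\label{eq:means}
\sum_{y}\ \sum_{\xi\text{ cell of }y}|\tilde f(\xi)-\bar f(y)|^p\le C\,\En^p_Z(\tilde f).
\end{equation}
If the skeleton edge $yy'$ has cells $\xi,\xi'$, then
\[
|\bar f(y)-\bar f(y')|\le|\bar f(y)-\tilde f(\xi)|+|\tilde f(\xi)-\tilde f(\xi')|+|\tilde f(\xi')-\bar f(y')|.
\]
Each cell corresponds to just one skeleton edge, so~\eqref{eq:cells} and~\eqref{eq:means} give $\En^p_Y(\bar f)\le C\,\En^p_M(f)$.

Define $g(x)=\bar f(K(x))$, where $K(x)$ is the hub containing $x$. An edge of the cloud either lies inside a hub or is an edge of $Y$. Hence the cloud contributes at most $\En^p_Y(\bar f)$ to $\En^p_\Gamma(g)$. Next, for each stub of $u$, lying in a unit $z$, we have
\[
|f(u)-g(u)|\le|f(u)-f(o(z))|+|f(o(z))-\bar f(z)|+|\bar f(z)-\bar f(K(u))|.
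\]
The first term is zero if $z$ is a share. If $z$ is a group, it is at most the sum of the differences along the group's path. The second term is the difference at the anchor of $z$ in~\eqref{eq:means}. The third is the difference across an edge of $Y$ at $z$. Take $p$th powers and sum over all stubs. Each unit has $O(1)$ stubs, so this proves (a).

For (b), a path of length $L\ge1$ from $x$ to $y$ in $\Gamma$ gives a walk of length at most $L+2$ in $Y$ from the group of $x$ to the group of $y$. Each copy of $X_m$ in $Z$ has $m\le20\rho$, and so has diameter $O(\log2\rho)$. The anchors of the two groups are therefore at distance $O(L\log2\rho)$ in $Z$. Replace each link by its walk in $M$, and use the group paths at the two ends.
\end{proof}

\begin{lemma}\label{le:degree}
In both modes, $\deg_{G_t}(u)\le\deg_{G'}(u)+2$. The stretch is $O(\log n)$ in simple mode and $O(\log N)$ in parallel mode.
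\end{lemma}

\begin{proof}
A live node that is not a member has exactly its $G'$-edges. A member is missing $\ell(u)+r(u)\ge k(u)$ of them. It has at most $k(u)$ stub edges and two path edges.

A shortest $G'$-path between live nodes splits into intact edges and maximal subpaths in $\Gamma$. The ends of these subpaths are live, so Lemma~\ref{le:cloud}(b) applies to them. Finally, $\rho\le\sum_uk(u)$, which is at most $n^2$ in simple mode and at most $N^2$ in parallel mode.
\end{proof}

The remaining bounds all follow from one comparison between $G_t$ and $G'$.

\begin{lemma}\label{le:ext}
There is a linear map taking $f:A\to\R$ to $F:V(G')\to\R$ such that, for $p\in\{1,2\}$,
\[
\En^p_{G'}(F)\le C\,\En^p_{G_t}(f)\qquad\text{and}\qquad
\sum_{u\in A}\deg_{G_t}(u)\,|F(u)-f(u)|^p\le C\,\En^p_{G_t}(f).
\]
In parallel mode, $F=f$ on $A$.
\end{lemma}

\begin{proof}
Call a member $u$ \emph{loose} if $\deg_\Gamma(u)=\ell(u)+r(u)>2k(u)$. In parallel mode no member is loose. In simple mode a loose member has $\ell(u)>r(u)$. By~\eqref{eq:inv} it has no intact edge, so $\deg_{G_t}(u)\le k(u)+2\le3k(u)$.

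Take $g$ from Lemma~\ref{le:cloud}. Put $F=g$ on deleted nodes and loose members, and $F=f$ on all other nodes. Let $I$ be the graph of intact edges. Both ends of an intact edge have $F=f$, so $\En^p_I(F)=\En^p_I(f)$. On $V(\Gamma)$, the functions $F$ and $g$ differ only at members that are not loose, and these have $\Gamma$-degree at most $2k(u)$. Hence
\[
\En^p_\Gamma(F)\le3\,\En^p_\Gamma(g)+6\sum_{u\text{ member}}k(u)|f(u)-g(u)|^p,
\]
and Lemma~\ref{le:cloud} gives
\begin{equation}\label{eq:split}
\En^p_{G'}(F)\le\En^p_I(f)+C\,\En^p_M(f).
\end{equation}
On $A$, the functions $F$ and $f$ differ only at loose members. So the second sum in the statement is at most $3\sum_uk(u)|f(u)-g(u)|^p\le C\,\En^p_M(f)$.

It remains to note that $\En^p_I(f)+\En^p_M(f)\le C\,\En^p_{G_t}(f)$. In parallel mode this holds with equality for $C=1$. In simple mode it follows from the multiplicity bound of Lemma~\ref{le:relay}.
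\end{proof}

\begin{lemma}\label{le:exp}
In both modes, $h(G_t)\ge c\min(1,h(G'))$ and $\phi(G_t)\ge c\,\phi(G')$.
\end{lemma}

\begin{proof}
Take $f:A\to\R$, and take $F$ from Lemma~\ref{le:ext}. The graph $G_t$ is connected by Lemma~\ref{le:degree}, so its degrees are at least $1$. By~\eqref{eq:var} applied to $G'$,
\[
\min_a\sum_{A}|f-a|\le\min_a\sum_{V(G')}|F-a|+\sum_A|F-f|\le\Big(\frac{C}{h(G')}+C\Big)\En^1_{G_t}(f).
\]
Thus $1/h(G_t)\le C/h(G')+C$. Now weight the sums by degrees and use $\deg_{G_t}\le3\deg_{G'}$. The same calculation gives $1/\phi(G_t)\le3C/\phi(G')+C$, which suffices since $\phi(G')\le1$.
\end{proof}

\subsection{Spectral Analysis}

We compare the two quadratic forms directly. This avoids the square that is lost by passing through the Cheeger inequality.

\begin{lemma}\label{le:spec}
In both modes, $\lambda_i(G_t)\ge c\,\lambda_i(G')$ for all $i\le n$.
\end{lemma}

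\begin{proof}
Fix the constant $C$ of Lemma~\ref{le:ext}, and write $\theta=\lambda_i(G_t)$. If $\theta>1/(4C)$ we are done, because $\lambda_i(G')\le2$.

Otherwise let $W$ attain the minimum in~\eqref{eq:cf} for $G_t$, and write $\|f\|^2=\sum_A\deg_{G_t}(u)f(u)^2$. Every $f\in W$ has $\En^2_{G_t}(f)\le\theta\|f\|^2$. Using $F^2\ge f^2/2-(F-f)^2$, we get
\[
\sum_{x\in V(G')}\deg_{G'}(x)F(x)^2\ \ge\ \frac13\sum_{u\in A}\deg_{G_t}(u)F(u)^2\ \ge\ \frac13\Big(\frac12-C\theta\Big)\|f\|^2\ \ge\ \frac{\|f\|^2}{12}.
\]
So the linear map $f\mapsto F$ is injective on $W$, and its image has dimension $i$. Also $\En^2_{G'}(F)\le C\theta\|f\|^2$. Applying~\eqref{eq:cf} to this image gives $\lambda_i(G')\le12C\theta$.
\end{proof}

Lemmas~\ref{le:degree}--\ref{le:spec} prove Theorems~\ref{th:main} and~\ref{th:par}.

\begin{proof}[Proof of Corollary~\ref{cor:var}]
(a) Run simple mode, but leave the surrendered edges in the graph. Degrees are at most $\deg_{G'}(u)+k(u)+2$, and a loose member has degree at most $r(u)+k(u)+2\le4k(u)$. The proofs above go through with $4$ in place of $3$ in the degree bounds.

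(b) Run parallel mode and merge parallel edges. Multiplicities are at most $\Delta+2$. So Lemma~\ref{le:ext} holds with $O(\Delta)$ in place of $C$, and the proofs of Lemmas~\ref{le:exp} and~\ref{le:spec} lose this factor once.

(c) Run parallel mode and take $\lceil C\rceil$ copies of each repair edge, with $C$ from~\eqref{eq:split}. Then $\En^p_{G'}(F)\le\En^p_{G_t}(f)$ and $F=f$ on $A$, so~\eqref{eq:var} gives $h(G_t)\ge h(G')$. Add the repair edges of a second run of parallel mode in which all budgets equal $1$. Lemmas~\ref{le:loop} and~\ref{le:cloud} need only that budgets are positive, and in this run $\rho\le n$. The stretch is then $O(\log n)$, at a cost of three more edges per node. Lemmas~\ref{le:exp} and~\ref{le:spec} hold with different constants.
\end{proof}

\subsection{Lower Bounds}

Since $G_0=G'_0$, the linear dependence on $G'_t$ in parts 3 and 4 of Theorem~\ref{th:main} cannot be improved. The next theorem addresses the other bounds and our two extra devices. Its first part uses the star example of~\cite{ft,fg}.

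\begin{theorem}\label{th:lower}
The following hold for every self-healing algorithm.
\begin{enumerate}
\item If degrees grow by at most $1$, the adversary can force stretch $\Omega(n)$ and $h(G_t),\lambda(G_t)=O(1/n)$, while $h(G'_t),\lambda(G'_t)\ge1$. If degrees grow by at most a constant factor, it can force stretch $\Omega(\log n)$. Keeping the graph connected can require $d-1$ new edges when a node of degree $d$ is deleted.
\item If $G_t$ is always simple and no edges are changed after insertions, then for arbitrarily large $\Delta$ the adversary can force $h(G_t),\phi(G_t),\lambda(G_t)=O(1/\Delta)$, while all three exceed $1/8$ in $G'_t$.
\item If $G_t$ is always simple, keeps all edges of $G'_t$ between live nodes, and satisfies $\phi(G_t)\ge c'\phi(G'_t)$ for a constant $c'>0$, then for all large $a$ the adversary can force a node of degree $a$ to gain $\Omega(a)$ edges.
\end{enumerate}
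\end{theorem}

\begin{proof}
For part 1, delete the center of a star. A connected graph of maximum degree $2$ is a path or a cycle. A graph of bounded degree has diameter $\Omega(\log n)$. A connected graph on $d$ nodes has at least $d-1$ edges.

For the other parts, let $J_{a,b}$ have five independent sets $V_1,\dots,V_5$ of sizes $b,a,b,a,b$, with consecutive sets completely joined. On functions that are constant on each set, its random walk acts as the walk on a path with five vertices. Functions with sum zero on each set have Laplacian eigenvalue $1$. Thus $\lambda(J_{a,b})=1-\cos(\pi/4)>1/4$, and $h(J_{a,b})\ge\phi(J_{a,b})>1/8$ by Theorem~\ref{th:cheeger}.

For part 2, take $a=1$ and start with the subgraph on $V_2\cup V_3\cup V_4$. Delete $V_3$. Two nodes remain, with at most one edge between them. Then insert $V_1$ and $V_5$, so that $G'_t=J_{1,b}$ and $\Delta=2b$. In $G_t$, at most one edge leaves $V_1\cup V_2$. Hence $h(G_t),\phi(G_t)\le1/(b+1)$ and $\lambda(G_t)\le2/(b+1)$.

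For part 3, start with $J_{a,b}$ for $b=a^2$, and delete $V_3$. Suppose that each node of $V_1\cup V_5$, whose original degree is $a$, gains at most $s$ edges. At most $a^2+2bs$ edges leave $V_1\cup V_2$, and both sides of this cut have volume at least $2ab$. So $c'/8\le\phi(G_t)\le(1+2s)/(2a)$, which gives $s=\Omega(a)$.
\end{proof}

\section{Distributed Implementation of \emph{Hubheal}: Time and Message Complexity Analysis}\label{sec:dist}

Let $v$ be the node inserted or deleted in a step, and let $d=\deg_{G'_t}(v)$. We first bound how much of the structure changes.

\begin{lemma}\label{le:changes}
A step changes $O(d)$ edges in parallel mode and $O(d\log n)$ edges in simple mode, in the worst case. The same bounds hold for changes to $M$.
\end{lemma}

\begin{proof}
The step surrenders at most $2d$ edges and adds $O(d)$ vertices and edges to $\Gamma$. It changes the budgets by $O(d)$ in total, including the removal of $k(v)\le d$. It therefore merges $O(d)$ old clouds, each with at most one group of size less than $B$. So $O(d)$ units are destroyed or created. Each of them accounts for $O(1)$ path edges, skeleton edges, placed cells and relayed links. Each change to a skeleton edge affects $O(1)$ cells and links.

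Every old cloud satisfied $\Phi\le20\rho$, and both $\Phi$ and $\rho$ add up when clouds merge. Hence $\Phi\le20\rho+O(d)$ when the loop starts. By Lemma~\ref{le:loop}, there are $O(d)$ iterations. Each activates or discards at most one cell, and a switch does neither. In total, $O(d)$ links are wired or unwired. Each costs $O(1)$ edge changes, or $O(\log n)$ if it needs a relay (Lemma~\ref{le:relay}).
\end{proof}

\begin{theorem}\label{th:dist}
In either mode, Hubheal has a deterministic distributed implementation in which every step takes $O(\log n)$ rounds and $O(d\log n)$ messages.
\end{theorem}

\begin{proof}
The members of each cloud are arranged in an AVL tree, which consists of stored addresses rather than edges of $G_t$. Such trees have depth $O(\log n)$. They support insertion, deletion and concatenation with $O(\log n)$ changes of parent pointers~\cite{knuth}. The root is the \emph{leader} of the cloud. It stores the cloud's \emph{record}: its part of $\Gamma$, its units, plans, cells and wiring, and the tree itself.

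The \emph{state} of a node consists of its $G'$-edges with their status, its repair edges, its parent in the tree and, for a leader, the record. Each node keeps a copy of its state at one neighbor in $G_t$, its \emph{heir}. Initially there are no clouds, and one message per node sets up the copies.

Each step has a \emph{coordinator}. This is $v$ itself if $v$ is inserted. If $v$ is deleted, it is the heir of $v$, which is notified because it is a neighbor and which holds the state of $v$. The coordinator proceeds as follows.
\begin{enumerate}
\item It collects the states of the live $G'$-neighbors of $v$ and decides which edges are surrendered. It then collects the states of the other ends of those edges. This takes $O(1)$ rounds and $O(d)$ messages. Every old cloud involved in the step has a member among these $O(d)$ nodes or $v$.
\item From all these nodes in parallel, it follows parent pointers to the leaders and fetches the records. Whenever it meets the deleted node, it uses its own copy of that node's state. This takes $O(\log n)$ rounds and $O(d\log n)$ messages.
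\item It runs Algorithm~\ref{alg:main} locally. It also concatenates the trees of the merged clouds, inserts the new members, and removes $v$ if it was deleted. These $O(d)$ tree operations change $O(d\log n)$ parent pointers.
\item It sends each node whose state has changed its new state, and these nodes add and drop edges accordingly. By Lemma~\ref{le:changes} and the previous item, there are $O(d\log n)$ such nodes.
\item Each of these nodes sends a new copy to its heir, first choosing a new heir if the edge to the old one is gone. A node discards any copy it holds for a former neighbor.
\end{enumerate}
The last two items take $O(1)$ rounds and $O(d\log n)$ messages, and they restore all stored information for the next step.
\end{proof}

\section{Conclusion}

Localized, deterministic repairs can preserve the conductance and the entire normalized spectrum of an arbitrary network up to a constant factor. They can do so with logarithmic stretch and two extra edges per node, and one extra edge is not enough.

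Three questions about cost remain open. First, simple mode changes $O(d\log n)$ edges per step, while parallel mode meets the lower bound $\Omega(d)$. Can the chains of relays be avoided? Second, the message count is a factor $O(\log n)$ above the same lower bound. Can this gap be closed? Third, a message in our implementation may be as large as the record of a cloud. Can the same guarantees be obtained with messages of polylogarithmic size?

\end{document}
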